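\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand\HH{{\mathbb H}}
\newcommand\Om{\Omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The inverse problem for the Friedrichs operator]
{Quadrature domains and the inverse spectral problem
for the Friedrichs operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the spectra, and all the spectral types, that the
Friedrichs operator of a bounded plane domain can have. When the
nonzero spectrum is simple, we characterize the modulus of the operator
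up to unitary equivalence. Every possibility is realized by a
rectifiable Jordan domain whose boundary is real analytic away from one
point and which satisfies a quadrature identity with countably many
collinear nodes. For finitely many nodes, the eigenvalues and the
values of the eigenfunctions at one boundary point are global
coordinates on the family of such domains. In contrast with the case
of Hankel operators on the Hardy space, multiplicities cannot be
prescribed freely on simply connected domains. As a consequence of
the main theorem, we find all the Cosserat spectra of bounded plane
domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

On a disc, the mean of the product of two analytic functions is the
product of their values at the center. The bilinear form $\int fg$ on
the Bergman space of a disc therefore has rank one. On a general
bounded domain $\Om$, this form is represented by an antilinear
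contraction $F$, the {\it Friedrichs operator}. The spectrum of its
modulus $|F|$ records the angles between the analytic and the
antianalytic functions in $L^2(\Om)$. It governs the $L^2$ bound for
harmonic conjugation, the inf-sup constant of the Stokes problem, and
the Cosserat eigenvalue problem of plane elasticity.

Friedrichs \cite{Fr} showed that $F$ is compact when the boundary is
smooth, and that a corner of opening $\alpha$ puts
$|\sin\alpha|/\alpha$ into the essential spectrum. Lin and Rochberg
\cite{LR} studied membership in the Schatten classes. The operator has
finite rank exactly when $\Om$ is a quadrature domain, i.e., when the
integral of an analytic function over $\Om$ is a fixed finite
combination of point values of the function and its derivatives (see
Shapiro \cite{S} and Putinar \cite{P}). Putinar and Shapiro
\cite{PS1,PS2} took up the inverse spectral problem, and found a
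continuous family of quadrature domains of order three with unitarily
equivalent Friedrichs operators. So the spectrum does not determine
the domain. To our knowledge, the other half of the inverse problem
has remained open, even for operators of finite rank: {\it which
spectra occur?} This paper answers that question.

The same question for the modulus of a Hankel operator on the Hardy
space, which is due to Khrushchev and Peller, was answered by Treil
\cite{T}. A nonnegative operator is such a modulus, up to unitary
equivalence, if and only if it is not invertible and its kernel is
trivial or infinite dimensional. A conformal map turns the Friedrichs
operator of a simply connected domain into a Hankel operator on the
Bergman space. Its symbol, however, is not at our disposal. It must
have the form $\overline{\varphi'}/\varphi'$ with $\varphi$ bounded and
univalent.

In \S\ref{secE}, we show that Treil's conditions, together with the
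requirement that the operator be a contraction with eigenvalue $1$,
characterize the operators $|F|$ among those whose nonzero spectrum is
simple. Hence the spectrum of $|F|$ can be any closed subset of
$[0,1]$ containing $0$ and $1$, and the spectral type on $(0,1)$ is
arbitrary. For example, there are Jordan domains for which the
spectrum in $(0,1)$ is purely singular continuous and is carried by a
prescribed Cantor set.

In \S\ref{secQ}, we add a uniqueness theorem in finite rank. We
parametrize the symmetric simply connected quadrature domains with
real nodes and positive weights by their spectral data, and thereby
find all the isospectral families in this class.

In \S\ref{secM}, we show that some hypothesis on multiplicities is
needed. On a simply connected domain, the multiplicity of a nonzero
eigenvalue is bounded in terms of the rest of the spectrum. We do not
obtain a complete list of the multiplicity functions that occur.

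In \S\ref{secC}, we translate the results to the Cosserat operator,
which is the Schur complement of the Stokes system.

Introductions to the Friedrichs operator can be found in \cite{S} and
\cite{GPP}, and to quadrature domains in \cite{GS}. For the connection
with the Stokes problem, see \cite{CD} and \cite{CCDL}.

\section{Basic properties of the Friedrichs operator}
\label{secB}

We write $d\sigma=dx\,dy/\pi$, and we take inner products to be linear
in the first variable. Let $\Om$ be a bounded domain, let
$L^2_a(\Om)$ be the space of analytic functions in $L^2(\Om,d\sigma)$,
and let $P$ be the orthogonal projection onto it. The Friedrichs
operator is defined on $L^2_a(\Om)$ by $Ff=P\bar f$. Thus
\begin{equation}
\label{def}
\la g,Ff\ra=\int_\Om fg\,d\sigma=\la f,Fg\ra .
\end{equation}
The operator $F^2$ is linear, and $\la F^2f,f\ra=\|Ff\|^2$. We let
$|F|$ denote its nonnegative square root, and we put
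$N=(\ker F)^\perp$. By (\ref{def}), the range of $F$ lies in $N$. If
$M_h$ is multiplication by a bounded analytic function $h$, then
(\ref{def}) also gives
\begin{equation}
\label{hankel}
FM_h=M_h^*F.
\end{equation}

The operator $T=|F|$ has the following three elementary properties.
\begin{enumerate}
\item[(F1)] $0\le T\le I$, and $1$ is an eigenvalue of $T$.
\item[(F2)] $T$ is not invertible.
\item[(F3)] The kernel of $T$ is trivial or infinite dimensional.
\end{enumerate}
Indeed, $\|Ff\|\le\|f\|$, with equality exactly when $\bar f$ is
analytic. This proves (F1) and shows that the eigenvalue $1$ is
simple. If $|F|$ were invertible, then $F$ would be bijective, and we
could find $f\ne0$ such that $Ff$ is the Bergman kernel at a point
$a\in\Om$. Then $F((z-a)f)=0$ by (\ref{hankel}), which contradicts
injectivity. Finally, (\ref{hankel}) shows that $\ker F$ is invariant
under multiplication by $z$, and this gives (F3).

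We shall parametrize our domains by the half plane
$\HH=\{\Re z>0\}$. For $x>0$, the reproducing kernel of $L^2_a(\HH)$
at $x$ is
$$k_x(z)=\frac1{(z+x)^2},\qquad\text{and}\qquad \|k_x\|=\frac1{2x}.$$
More generally, $|G(z)|\le\|G\|/(2\Re z)$ for $G\in L^2_a(\HH)$. If
$\varphi$ maps $\HH$ conformally onto $\Om$ and $\psi=-\varphi'$, then
$Uf=(f\circ\varphi)\psi$ is a unitary map of $L^2_a(\Om)$ onto
$L^2_a(\HH)$, and
\begin{equation}
\label{int}
\int_\Om f\,d\sigma=\la Uf,\psi\ra .
\end{equation}
So $\Om$ satisfies a quadrature identity when $\psi$ is a combination
of reproducing kernels. This is the classical way of producing
quadrature domains (see Aharonov and Shapiro \cite{AS} and Gustafsson
\cite{G}). We shall use it with infinitely many kernels.

The only other fact about Bergman spaces that we need is that the
polynomials are dense in $L^2_a(\Om)$ when $\Om$ is a Jordan domain
(see Farrell \cite{Fa}).

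\section{Domains with prescribed spectrum}
\label{secE}

Say that a self-adjoint operator $T$ has {\it simple nonzero
spectrum\/} if its restriction to $(\ker T)^\perp$ has a cyclic vector.

\begin{thm}
\label{thmA}
Suppose that $T$ is a bounded self-adjoint operator with simple nonzero
spectrum on a separable infinite dimensional Hilbert space. Then $T$
is unitarily equivalent to the modulus of the Friedrichs operator of a
bounded plane domain $\Om$ if and only if $T$ satisfies {\rm(F1)},
{\rm(F2)} and {\rm(F3)}.

In that case, $\Om$ can be taken to be a Jordan domain, symmetric about
the real axis, whose boundary is rectifiable and is real analytic
except possibly at one point, and such that
\begin{equation}
\label{quad}
\int_\Om f\,d\sigma=\sum_j c_jf(a_j),\qquad f\in L^2_a(\Om),
\end{equation}
with at most countably many real nodes $a_j\in\Om$ and weights $c_j>0$.
If $T$ has finite rank, then the sum is finite and the whole boundary
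is real analytic.
\end{thm}

Any spectrum and any spectral type can be realized by an operator with
a cyclic vector. So Theorem~\ref{thmA} has the following consequence,
in which no hypothesis on multiplicities appears.

\begin{thm}
\label{thmB}
A set $E$ is the spectrum of $|F|$ for some bounded plane domain if and
only if $E$ is closed and $\{0,1\}\subset E\subset[0,1]$. A finite
positive measure $\nu$ is a scalar spectral measure of the restriction
of $|F|$ to $N$ for some bounded plane domain if and only if $\nu$ is
carried by $(0,1]$ and has an atom at $1$.
\end{thm}

The proof of Theorem~\ref{thmA} has three parts. First we exhibit a
family of domains for which $|F|$ is represented by a matrix of the form
\begin{equation}
\label{matrix}
A_{ij}=\frac{v_iv_j}{(x_i+x_j)^2},\qquad x_j>0,\quad v_j>0.
\end{equation}
Next we bring a given operator into this form. Finally we recover a
conformal map from the eigenvector for the eigenvalue $1$, and we show
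that the map is bounded when the cyclic vector is chosen well.

Here are the domains. The univalence of Stieltjes transforms on a half
plane, which is part of the first assertion below, is classical (see
Thale \cite{Th}).

\begin{lem}
\label{lemD}
Let $x_j$ be distinct positive numbers that are finite in number or
tend to zero. Let $m_j>0$ satisfy $\sum m_j/x_j<\infty$, and put
\begin{equation}
\label{phi}
\varphi(z)=\sum_j\frac{m_j}{z+x_j},\qquad \psi=-\varphi',\qquad
v_j=\left(\frac{m_j}{\psi(x_j)}\right)^{1/2}.
\end{equation}
Then $\varphi$ maps $\HH$ conformally onto a Jordan domain $\Om$ that
is symmetric about the real axis. The boundary is rectifiable and is
real analytic away from $\varphi(0)$, and also at $\varphi(0)$ if the
sum is finite. Identity~{\rm(\ref{quad})} holds with
$a_j=\varphi(x_j)$ and $c_j=m_j\psi(x_j)$.

Suppose further that {\rm(\ref{matrix})} defines a bounded injective
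operator $A$ on $\ell^2$. Then the restriction of $|F|$ to $N$ is
unitarily equivalent to $A$. Moreover, $\ker F\ne\{0\}$ if and only if
the sequence $v=(v_j)$ belongs to $\Ran A^{1/2}$.
\end{lem}

\begin{proof}
Since $|z+x_j|\ge x_j$ when $\Re z\ge0$, the series for $\varphi$
converges uniformly on $\overline\HH\cup\{\infty\}$. For finite points
$z\ne w$ of $\overline\HH$,
$$\frac{\varphi(z)-\varphi(w)}{w-z}=\sum_j\frac{m_j}{(z+x_j)(w+x_j)}.$$
The argument of $z+x_j$ lies in $(-\pi/2,\pi/2)$ and has the sign of
$\Im z$. If $\Im z$ and $\Im w$ are both zero or have strictly
opposite signs, then every term of the sum has positive real part. In
all other cases, the imaginary parts of the terms are nonzero and of
one sign. So the sum does not vanish. Also $\varphi(\infty)=0$, while
$\Re\varphi>0$ on $\overline\HH$. Hence $\varphi$ is continuous and
injective on $\overline\HH\cup\{\infty\}$, and $\Om$ is a Jordan domain.
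It is symmetric because $\varphi$ commutes with conjugation.

The function $\varphi$ is analytic on the Riemann sphere outside the
closure of $\{-x_j\}$. It has a simple zero at $\infty$, and the
argument above with $w=z$ shows that $\varphi'(iy)\ne0$ for real
$y\ne0$. If the sum is finite, this holds for $y=0$ too. The
statements on analyticity follow. The length of the boundary is at most
$$\sum_jm_j\int_\R\frac{dy}{y^2+x_j^2}=\pi\sum_j\frac{m_j}{x_j}.$$
The series $\psi=\sum m_jk_{x_j}$ converges absolutely in
$L^2_a(\HH)$, so (\ref{int}) gives (\ref{quad}).

Suppose now that $A$ is bounded and injective. It is the Gram matrix
of the functions $v_jk_{x_j}$. Hence $RG=(v_jG(x_j))_j$ defines a
bounded operator $R:L^2_a(\HH)\to\ell^2$ with $RR^*=A$. The polar
decomposition of $R^*$ is $R^*=VA^{1/2}$, where $V$ is an isometry.
If $f$ is a polynomial and $g\in L^2_a(\Om)$, then (\ref{quad}) applied
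to $fg$ gives
$$\int_\Om fg\,d\sigma=\sum_j\frac{m_j}{\psi(x_j)}(Uf)(x_j)(Ug)(x_j)
=\sum_j(RUf)_j(RUg)_j .$$
By density, this holds for all $f\in L^2_a(\Om)$. It says that
$UFU^{-1}=R^*JR$, where $J$ is complex conjugation on $\ell^2$. Since
$JAJ=A$, the square of this operator is $R^*AR=(R^*R)^2$. Therefore
\begin{equation}
\label{model}
U|F|U^{-1}=R^*R=VAV^*,
\end{equation}
which proves the unitary equivalence.

By (\ref{model}), $\ker F\ne\{0\}$ if and only if some nonzero function
in $L^2_a(\HH)$ vanishes at every $x_j$. Since $R=A^{1/2}V^*$ and $V^*$
is onto, $v\in\Ran A^{1/2}$ if and only if some function in
$L^2_a(\HH)$ equals $1$ at every $x_j$. If $G$ is a function of the
second kind, then $(G-1)/(z+1)^2$ is one of the first kind.

Conversely, let $G$ be a function of the first kind. We use the fact,
due to Shapiro and Shields \cite{SS}, that zeros on a ray satisfy the
Blaschke condition. To see it here, note that $|z|^2<2\Re z$ on the
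disc $|z-1|<1$. So $z^2G$ is bounded on this disc, and consequently
$s=\sum x_j<\infty$. The Blaschke product
$b(z)=\prod(z-x_j)/(z+x_j)$ is analytic at infinity, where it equals
$1-2s/z+O(z^{-2})$. The function
$$1-b(z)\left(1+\frac{2s}{z+1}\right)$$
is therefore bounded on $\HH$ and is $O(z^{-2})$ at infinity. It
belongs to $L^2_a(\HH)$ and equals $1$ at every $x_j$.
\end{proof}

If $X$ is the diagonal operator with entries $x_j$, then
(\ref{matrix}) can be written as
\begin{equation}
\label{eq}
X^2A+2XAX+AX^2=v\otimes v,
\end{equation}
where $(v\otimes v)u=\la u,v\ra v$. We shall regard $A$ and $v$ as
given and solve for $X$. This strategy comes from the work of Ober
\cite{O}, Treil \cite{T}, and Megretskii, Peller and Treil \cite{MPT}
on the Hardy space. There, the denominator in (\ref{matrix}) is not
squared, and the equation for $X$ is a linear Lyapunov equation that
can be solved explicitly. Equation~(\ref{eq}) is quadratic in $X$, and
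we shall solve it by continuity and compactness.

\begin{lem}
\label{lemS}
Let $A\ge0$ be bounded and injective, with cyclic vector $v$, and let
$X\ge0$ be a compact solution of {\rm(\ref{eq})}. Then $X$ is injective
and its eigenvalues $x_j$ are simple. There is an orthonormal basis of
eigenvectors $e_j$ of $X$ such that $v_j=\la v,e_j\ra>0$, and in this
basis $A$ has the matrix {\rm(\ref{matrix})}. Furthermore,
$XA+AX\ge0$.
\end{lem}

\begin{proof}
Suppose that $Xu=0$. Apply (\ref{eq}) to $u$ and take the inner
product with $u$ to see that $\la u,v\ra=0$. Then (\ref{eq}) gives
$X^2Au=0$, so $XAu=0$. Thus $\ker X$ is invariant under $A$ and
orthogonal to $v$. It is therefore orthogonal to every $A^nv$, and so
it is trivial.

If $e$ and $e'$ are eigenvectors of $X$ with eigenvalues $x$ and $x'$,
then
$$(x+x')^2\la Ae,e'\ra=\la e,v\ra\la v,e'\ra .$$
An eigenvector $e$ orthogonal to $v$ would thus satisfy $Ae=0$, which
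is impossible. So the eigenvalues are simple, we may normalize the
eigenvectors as stated, and (\ref{matrix}) holds. The matrix of
$XA+AX$ has entries $v_iv_j/(x_i+x_j)$. It is the Gram matrix of the
functions $v_je^{-x_j\tau}$ in $L^2(0,\infty)$, so it is nonnegative.
\end{proof}

\begin{lem}
\label{lemF}
Let $A$ be a positive definite operator on a finite dimensional Hilbert
space. Equation {\rm(\ref{eq})} has a positive definite solution $X$
if and only if $v$ is cyclic for $A$. This solution is unique, and
\begin{equation}
\label{bound}
X^2\le\int_0^\infty (e^{-\tau A}v)\otimes(e^{-\tau A}v)\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $X>0$ solves (\ref{eq}). If $A\xi=\lambda\xi$ and
$\xi\ne0$, then
$$|\la\xi,v\ra|^2=2\lambda\|X\xi\|^2+2\la AX\xi,X\xi\ra>0.$$
So no eigenvector of $A$ is orthogonal to $v$, and $v$ is cyclic.
Inequality~(\ref{bound}) follows from
$$X^2=\int_0^\infty e^{-\tau A}(AX^2+X^2A)e^{-\tau A}\,d\tau
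=\int_0^\infty e^{-\tau A}(v\otimes v-2XAX)e^{-\tau A}\,d\tau .$$

Write $\{B,C\}=BC+CB$, so that the left side of (\ref{eq}) is
$Q(X)=\{X,\{X,A\}\}$. For self-adjoint $Z$ and $\delta$, put
$$L_Z\delta=\{\delta,\{Z,A\}\}+\{Z,\{\delta,A\}\}.$$
The derivative of $Q$ at $X$ is $L_X$, and
$Q(X)-Q(Y)=\frac12L_{X+Y}(X-Y)$. Expanding the brackets gives
$$\Tr(\delta\,L_Z\delta)=3\Tr(\delta\{Z,A\}\delta)+2\Tr(\delta Z\delta A).$$
If $Z>0$, the last trace is the square of the Hilbert-Schmidt norm of
$Z^{1/2}\delta A^{1/2}$. Hence $L_Z$ is injective whenever $Z>0$ and
$\{Z,A\}\ge0$. By Lemma~\ref{lemS}, this applies when $Z$ is a positive
definite solution or a sum of two of them. Uniqueness follows.

For existence, let $d$ be the dimension. Up to unitary equivalence, a
cyclic pair $(A,v)$ consists of a diagonal matrix with entries
$\lambda_1>\dots>\lambda_d>0$ and a vector with positive entries. These
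pairs form a convex set $\mathcal P$. Let $\mathcal P_0$ be the set of
those for which (\ref{eq}) has a real positive definite solution. It is
open by the implicit function theorem, since $L_X$ is an injective, and
hence invertible, map of the real symmetric matrices. It is closed in
$\mathcal P$, because (\ref{bound}) gives a locally uniform bound for
the solutions, and a limit of solutions is positive definite by
Lemma~\ref{lemS}.

It remains to see that $\mathcal P_0$ is not empty. Take distinct
$x_1,\dots,x_d>0$ and $v_j=1$, and define $A$ by (\ref{matrix}). This
matrix is positive definite, since it is the Gram matrix of the
independent functions $k_{x_j}$. Equation~(\ref{eq}) holds, so $v$ is
cyclic, and a real orthogonal change of basis moves $(A,v)$ into
$\mathcal P_0$. Hence $\mathcal P_0=\mathcal P$.
\end{proof}

The bound (\ref{bound}) is an inequality between operators, and this
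gives enough compactness to pass to infinite dimensions.

\begin{lem}
\label{lemI}
Let $\nu$ be a finite positive measure on $(0,1]$ and let $A$ be
multiplication by $t$ on $L^2(\nu)$. Suppose that $v\in L^2(\nu)$ is
positive almost everywhere and that
\begin{equation}
\label{HS}
\iint\frac{v(s)^2v(t)^2}{(s+t)^2}\,d\nu(s)\,d\nu(t)<\infty .
\end{equation}
Then $v$ is cyclic for $A$, and {\rm(\ref{eq})} has a compact solution
$X\ge0$.
\end{lem}

\begin{proof}
The vector $v$ is cyclic because the polynomials are dense in
$L^2(v^2\,d\nu)$. Let $A_n$ be multiplication by
$g_n(t)=\lceil nt\rceil/n$, so that $\|A_n-A\|\le1/n$. The restrictions
of $v$ to the level sets of $g_n$ span a finite dimensional subspace
that reduces $A_n$, and on it $A_n$ is positive definite with cyclic
vector $v$. Solve (\ref{eq}) for $A_n$ on this subspace by
Lemma~\ref{lemF}, and extend the solution by zero. We obtain operators
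$X_n\ge0$ of finite rank on $L^2(\nu)$ with
$$X_n^2A_n+2X_nA_nX_n+A_nX_n^2=v\otimes v,\qquad X_n^2\le W_n,$$
where $W_n$ is the integral operator with kernel
$v(s)v(t)/(g_n(s)+g_n(t))$. Since $g_n(t)\ge t$, condition (\ref{HS})
and dominated convergence show that $W_n$ tends in the Hilbert-Schmidt
norm to the operator $W$ with kernel $v(s)v(t)/(s+t)$. In particular,
the $X_n$ are uniformly bounded.

Given $\epsilon>0$, choose an orthogonal projection $\Pi$ of finite
rank with $\|(I-\Pi)W(I-\Pi)\|<\epsilon^2$. For large $n$, we then have
$\|X_n(I-\Pi)\|<\epsilon$, and so $\|X_n-\Pi X_n\Pi\|<2\epsilon$. The
sequence $X_n$ is therefore totally bounded in the operator norm. The
limit of a convergent subsequence is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Necessity was proved in \S\ref{secB}. Suppose that $T$ satisfies
(F1)--(F3). By the spectral theorem, its restriction $A$ to
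$(\ker T)^\perp$ may be taken to be multiplication by $t$ on
$L^2(\nu)$, where $\nu$ is a finite measure on $(0,1]$ with an atom
at $1$.

We first choose a cyclic vector $v$. Its behavior near $t=0$ will
control the kernel of $F$, and its behavior near $t=1$ will make the
domain bounded. Let $I_k=(2^{-k-1},2^{-k}]$ for $k\ge0$. On $I_0$, put
$v(t)=(1-t)^2$ for $t<1$ and $v(1)=1$. Let $k_1<k_2<\cdots$ be the
indices $k\ge1$ with $\nu(I_k)>0$. On $I_{k_l}$, let $v$ be the
positive constant for which
$$2^{k_l}\int_{I_{k_l}}v^2\,d\nu=
\begin{cases}1/l&\text{if }\ker T=\{0\},\\
1/l^2&\text{if }\ker T\ne\{0\}.\end{cases}$$
When $\ker T=\{0\}$, there are infinitely many indices $k_l$ by (F2).
Therefore $\int t^{-1}v^2\,d\nu$ is infinite in the first case and
finite in the second. That is,
\begin{equation}
\label{ker}
v\in\Ran A^{1/2}\quad\text{if and only if}\quad\ker T\ne\{0\}.
\end{equation}
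In both cases, the numbers $\eta_k=2^k\int_{I_k}v^2\,d\nu$ are square
summable, and the integral in (\ref{HS}) is at most
$$4\sum_{k,l\ge0}\eta_k\eta_l2^{-|k-l|}\le12\sum_k\eta_k^2<\infty .$$
Let $p\ne0$ be the orthogonal projection of $v$ onto $\ker(I-A)$. Since
$t^n(1-t)^2\le4/(n+2)^2$ on $[0,1]$ and $t^n\le2^{-n}$ off $I_0$, there
is a constant $C$ such that
\begin{equation}
\label{rate}
\|A^nv-p\|\le\frac C{(n+1)^2},\qquad n\ge0 .
\end{equation}

Let $X$ be given by Lemma~\ref{lemI}. After multiplying $X$, $v$ and
$p$ by a small positive constant, we may assume that $\|X\|<1$. We use
the basis of Lemma~\ref{lemS} to identify $L^2(\nu)$ with $\ell^2$.
The matrix $A$ and the vector $v$ now have positive entries. Hence
$p=\lim A^nv$ has nonnegative entries, and the equation $p=Ap$ shows
that they are positive. Put
$$m_j=v_jp_j .$$

We claim that $\sum m_j/x_j<\infty$. Let $u_j=v_j/x_j$, and let $J_k$
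be the finite set of indices $j$ with $x_j\in I_k$. For $i,j\in J_k$ we
have
$$A_{ij}=u_iu_j\frac{x_ix_j}{(x_i+x_j)^2}\ge\frac29\,u_iu_j .$$
Testing the inequality $A\le I$ on the vector $(u_j)_{j\in J_k}$ gives
\begin{equation}
\label{carl}
\sum_{j\in J_k}u_j^2\le\frac92 .
\end{equation}
Let $h_j=v_jx_j^{-1/2}$. If $i\in J_k$ and $j\in J_l$, then
$$\frac{x_i^{1/2}x_j^{3/2}}{(x_i+x_j)^2}\le
\min\left(\frac{x_i}{x_j},\frac{x_j}{x_i}\right)^{1/2}
\le2^{(1-|k-l|)/2}.$$
Together with (\ref{carl}), this yields
$$\sum_jA_{ij}h_j=h_i\sum_ju_j^2\,\frac{x_i^{1/2}x_j^{3/2}}{(x_i+x_j)^2}
\le\frac92\,h_i\sum_{d\in\mathbb Z}2^{(1-|d|)/2}\le2^6h_i .$$
Since $v_j\le h_j$, it follows by induction that
$(A^nv)_j\le2^{6n}h_j$. Now write $p=(p-A^nv)+A^nv$, and use the
Cauchy-Schwarz inequality, (\ref{rate}) and (\ref{carl}). Since
$u_jh_j=u_j^2x_j^{1/2}$, we obtain
$$\sum_{j\in J_k}\frac{m_j}{x_j}=\sum_{j\in J_k}u_jp_j
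\le\frac{3C}{(n+1)^2}+\frac92\,2^{6n-k/2}$$
for all $n$. With $n=\lfloor k/24\rfloor$, the right side is summable
in $k$. This proves the claim.

Define $\varphi$ and $\psi$ by (\ref{phi}). The equation $Ap=p$ gives
\begin{equation}
\label{consistent}
\psi(x_j)=\sum_i\frac{v_ip_i}{(x_i+x_j)^2}=\frac{p_j}{v_j},
\qquad\text{and so}\qquad\frac{m_j}{\psi(x_j)}=v_j^2 .
\end{equation}
Thus the numbers $v_j$ and the matrix $A$ of Lemma~\ref{lemD} are the
ones we started with. That lemma shows that $\Om=\varphi(\HH)$ has the
stated properties, and that the restriction of $|F|$ to $N$ is unitarily
equivalent to $A$. By the same lemma and (\ref{ker}), the kernels of
$F$ and $T$ are both trivial or both nontrivial. In the second case,
both are infinite dimensional by (F3). Hence $|F|$ is unitarily
equivalent to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The conditions are necessary by (F1) and (F2). Given $\nu$, apply
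Theorem~\ref{thmA} to the direct sum of multiplication by $t$ on
$L^2(\nu)$ and the zero operator on a separable infinite dimensional
space. Given $E$, do this with an atomic measure whose atoms form a
dense subset of $E\setminus\{0\}$ that contains $1$.
\end{proof}

\section{Spectral coordinates for quadrature domains}
\label{secQ}

Let $\mathcal Q_n$ be the set of bounded simply connected domains $\Om$
that are symmetric about the real axis and satisfy (\ref{quad}) with
$n+1$ distinct real nodes and positive weights. We fix the position of
$\Om$ by requiring that $\inf(\Om\cap\R)=0$. The next theorem is an
analogue of the classical result of Stieltjes that a string carrying
finitely many beads is determined by its frequencies and norming
constants.

\begin{thm}
\label{thmQ}
If $\Om\in\mathcal Q_n$, then $|F|$ has rank $n+1$, and its nonzero
eigenvalues $1=\lambda_0>\lambda_1>\dots>\lambda_n$ are simple. The
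corresponding eigenfunctions $f_k$ of norm one extend continuously to
the boundary point $0$, and $\rho_k=|f_k(0)|$ is positive. The map
$$\Om\mapsto(\lambda_1,\dots,\lambda_n;\ \rho_0,\dots,\rho_n)$$
is a bijection of $\mathcal Q_n$ onto
$\{1>\lambda_1>\dots>\lambda_n>0\}\times(0,\infty)^{n+1}$.
\end{thm}

Note that $\rho_0^{-2}=\sigma(\Om)$. So the domains in $\mathcal Q_n$
with a given area and any given simple spectrum form a family with
exactly $n$ free parameters. A domain determines its nodes, and for
$n\ge1$ these determine the axis, so at most two members of the family
belong to any one congruence class.

\begin{proof}[Proof of Theorem~\ref{thmQ}]
Let $\Om\in\mathcal Q_n$. By symmetry, there is a conformal map
$\varphi$ of $\HH$ onto $\Om$ that takes $(0,\infty)$ decreasingly onto
$\Om\cap\R$. Put $\psi=-\varphi'$ and $x_j=\varphi^{-1}(a_j)$.
Comparing (\ref{int}) with (\ref{quad}) shows that
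$\psi=\sum m_jk_{x_j}$, where $m_j=c_j/\psi(x_j)>0$. Since
$\varphi(x)\to0$ as $x\to+\infty$, the map $\varphi$ has the form
(\ref{phi}). Replacing $\varphi(z)$ by $\varphi(z/c)$ with $c>0$
multiplies every $m_j$ by $c$, so we may assume that $\sum m_j=1$.

Define $v$ and $A$ by (\ref{phi}) and (\ref{matrix}), and let
$p_j=v_j\psi(x_j)$. Then $m_j=v_jp_j$, and
\begin{equation}
\label{norm}
Ap=p,\qquad\la p,v\ra=1 .
\end{equation}
The matrix $A$ is a positive definite Gram matrix, and $v$ is cyclic
for it by Lemma~\ref{lemF}. So its eigenvalues are simple. By
(\ref{model}), they are the nonzero eigenvalues of $|F|$. If $\xi_k$ is
a unit eigenvector of $A$ for $\lambda_k$, we may take
$Uf_k=V\xi_k=\lambda_k^{-1/2}R^*\xi_k$. This means that
$$f_k(\varphi(z))=\lambda_k^{-1/2}\,
\frac{\sum_j(\xi_k)_jv_j(z+x_j)^{-2}}{\sum_jm_j(z+x_j)^{-2}} .$$
Letting $z\to\infty$, we see that $f_k$ has a limit at $0$ and that
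\begin{equation}
\label{rho}
|\la\xi_k,v\ra|=\lambda_k^{1/2}\rho_k .
\end{equation}
The left side is positive because $v$ is cyclic.

By (\ref{rho}), the spectral data determine the pair $(A,v)$ up to
unitary equivalence. By the uniqueness in Lemma~\ref{lemF}, they
determine the triple $(A,v,X)$, and hence the numbers $x_j$ and $v_j$.
Then (\ref{norm}) determines $p$, and so the data determine the $m_j$
and $\varphi$. Thus the map is injective.

Conversely, given admissible data, let $A$ be the diagonal matrix with
entries $\lambda_k$, and let $v$ have entries $\lambda_k^{1/2}\rho_k$.
Solve (\ref{eq}) by Lemma~\ref{lemF} and pass to the basis of
Lemma~\ref{lemS}. The vector $p=\rho_0^{-2}\lim_{l\to\infty}A^lv$
satisfies (\ref{norm}). It has positive entries in this basis, as in
the proof of Theorem~\ref{thmA}. With $m_j=v_jp_j$, we have
$\sum m_j=1$, and (\ref{consistent}) holds. Lemma~\ref{lemD} now gives
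a domain in $\mathcal Q_n$, and by (\ref{model}) and (\ref{rho}) it has
the prescribed data.
\end{proof}

\section{Multiple eigenvalues}
\label{secM}

The nonzero spectrum of $|F|$ need not be simple. Suppose that $\Om$ is
invariant under rotation by $2\pi/3$ about the origin and that
$\int_\Om z^3\,d\sigma\ne0$. Then $F$ maps each of the two eigenspaces
of the rotation with nonreal eigenvalues into the other, and the
nonzero parts of $|F|$ on them are nontrivial and unitarily equivalent.
In view of Treil's theorem, one might guess that (F1)--(F3) and the
simplicity of the eigenvalue $1$ are the only restrictions. For simply
connected domains, this is false.

\begin{thm}
\label{thmM}
Suppose that $\Om$ is bounded and simply connected. Let $\lambda>0$,
let $E=\ker(|F|-\lambda)$, and suppose that $r=\dim(N\ominus E)$ is
finite. Then
$$\dim E\le2r+2 .$$
\end{thm}

For example, if the spectrum of $|F|$ is $\{0,\lambda,1\}$ with
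$0<\lambda<1$, then $r=1$ and the multiplicity of $\lambda$ is at most
four. Yet by Theorem~\ref{thmQ}, the spectrum in $(0,1)$ can consist of
any number of simple eigenvalues as close to $\lambda$ as we please.

The proof rests on the case of equality in an inequality for the
Bergman shift that is due to Shimorin \cite{Sh}.

\begin{proof}[Proof of Theorem~\ref{thmM}]
Use a Riemann map to identify $L^2_a(\Om)$ unitarily with $L^2_a(\D)$,
where $\|z^k\|^2=1/(k+1)$. If $\ker F\ne\{0\}$, choose the map so that
some function in $\ker F$ does not vanish at the origin. Let $S$ be
multiplication by $z$ on $L^2_a(\D)$. By (\ref{hankel}), $FS=S^*F$.

We first observe that, for $q\in L^2_a(\D)$,
\begin{equation}
\label{div}
zq\in\ker F\quad\text{implies}\quad q\in\ker F.
\end{equation}
This is clear if $\ker F=\{0\}$. Otherwise, $S^*Fq=0$, so $Fq$ is a
constant. This constant is orthogonal to $\ker F$, and so it is zero by
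our choice of the map.

Let $\Pi$ be the orthogonal projection onto $N$, and suppose that
$\dim E>2r+2$. Then there is a nonzero $f\in E$ such that the functions
$g=\Pi Sf$ and $h=\Pi S^2f$ satisfy
$$g\in E,\qquad h\in E,\qquad h(0)=0,\qquad (Ff)(0)=0,$$
since these are at most $2r+2$ linear conditions on $f$. Every
$q\in L^2_a(\D)$ satisfies
$$\|q\|^2-2\|S^*q\|^2+\|S^{*2}q\|^2=|q(0)|^2,$$
as one checks from the formula $S^*z^k=\frac k{k+1}z^{k-1}$. Apply this
to $q=Ff$, for which $S^*q=Fg$ and $S^{*2}q=Fh$. Since $F$ multiplies
the norm of each element of $E$ by $\lambda$, we find that
\begin{equation}
\label{equal}
2\|g\|^2=\|f\|^2+\|h\|^2 .
\end{equation}

Put
$$u=\frac{h/z-zf}2,\qquad w=\frac{h/z+zf}2 .$$
Since $h-z^2f\in\ker F$, (\ref{div}) shows that $u\in\ker F$. Hence
$\Pi w=\Pi(zf+u)=g$. Denote Taylor coefficients by subscripts. We have
$2w_0=h_1$, and $2w_k=f_{k-1}+h_{k+1}$ for $k\ge1$. By the
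Cauchy-Schwarz inequality,
$$\frac{|f_{k-1}+h_{k+1}|^2}{2k+2}\le
\frac{|f_{k-1}|^2}k+\frac{|h_{k+1}|^2}{k+2},\qquad k\ge1,$$
with equality only if $f_{k-1}/k=h_{k+1}/(k+2)$. Summing over $k$, and
adding $|h_1|^2/2$ to both sides, we obtain the second inequality in
$$2\|g\|^2\le2\|w\|^2\le\|f\|^2+\|h\|^2 .$$
By (\ref{equal}), equality holds throughout. So $w=g\in N$, and for all
$k\ge0$,
$$h_{k+1}=(k+2)u_k,\qquad f_{k-1}=ku_k,\qquad w_k=(k+1)u_k,$$
where $f_{-1}=0$. But $u$ is orthogonal to $N$, and therefore
$$0=\la u,w\ra=\sum_{k\ge0}|u_k|^2 .$$
Thus $u=0$, and so $f=0$. This is a contradiction.
\end{proof}

\section{The Cosserat spectrum of a plane domain}
\label{secC}

Eliminating the velocity from the Stokes system on a bounded domain
$\Om$ leads to the {\it Cosserat operator\/}
$\mathcal C=\operatorname{div}\Delta^{-1}\nabla$, where $\Delta$ is the
Dirichlet Laplacian on vector fields. It is the self-adjoint operator on
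real $L^2(\Om)$ with quadratic form
$$\la\mathcal Cq,q\ra=\sup_{0\ne u\in H^1_0(\Om;\R^2)}
\frac{\left(\int_\Om q\operatorname{div}u\,d\sigma\right)^2}
{\int_\Om|\nabla u|^2\,d\sigma} .$$
The bottom of its spectrum on the functions of mean zero is the square
of the inf-sup constant of $\Om$. Its relation to $F$ goes back to
Friedrichs (see \cite{Fr,CD,CCDL}). We include the short derivation,
because we need it without any assumption on the boundary.

\begin{thm}
\label{thmC}
A set is the spectrum of the Cosserat operator of some bounded plane
domain if and only if it is a closed subset of $[0,1]$ that contains
$0$, $\frac12$ and $1$ and is symmetric about $\frac12$. If $\mu$ is any
finite positive measure on $[0,\frac12)$ with an atom at $0$, then there
is a Jordan domain as in Theorem~\ref{thmA} for which the part of
$\mathcal C$ in $[0,\frac12)$ is unitarily equivalent to multiplication
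by $t$ on $L^2(\mu)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Regard $u\in H^1_0(\Om;\R^2)$ as a complex valued function. Then
$\operatorname{div}u=\Re(2\,\partial u/\partial z)$, and integration by
parts gives $\|\nabla u\|=\|2\,\partial u/\partial z\|$. By
Poincar\'e's inequality, the functions $2\,\partial u/\partial z$ form a
closed complex subspace of $L^2(\Om)$. Its orthogonal complement is
$L^2_a(\Om)$, by Weyl's lemma. Hence
$\la\mathcal Cq,q\ra=\|q\|^2-\|Pq\|^2$.

Give $L^2_a(\Om)$ the real inner product $\Re\la\cdot,\cdot\ra$, and let
$P_0$ be the restriction of $P$ to real functions. Its adjoint is
$f\mapsto\Re f$. We have
$$I-\mathcal C=P_0^*P_0,\qquad P_0P_0^*=\tfrac12(I+F).$$
These two operators are unitarily equivalent on the orthogonal
complements of their kernels. The kernel of $P_0$ is infinite
dimensional, since it contains the Laplacians of real test functions.

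As a real linear operator, $F$ is self-adjoint and anticommutes with
multiplication by $i$. So if $N_+$ is its spectral subspace for
$(0,1]$, then $iN_+$ is its spectral subspace for $[-1,0)$. Thus the
restriction of $F$ to $N$ is equivalent to $B\oplus(-B)$, where $B$ is
its restriction to $N_+$, and the complexification of $B$ is the
restriction of $|F|$ to $N$. Consequently, $\mathcal C$ is unitarily
equivalent to the direct sum of $\frac12(I-B)$, of $\frac12(I+B)$, of
$\frac12I$ on $\ker F$, and of the identity on an infinite dimensional
space. Both assertions now follow from Theorems~\ref{thmA}
and~\ref{thmB}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D.~Aharonov and H.~S. Shapiro, {\it Domains on which
analytic functions satisfy quadrature identities}, J. Analyse Math.
{\bf30} (1976), 39--73.

\bibitem{CCDL} M.~Costabel, M.~Crouzeix, M.~Dauge, and Y.~Lafranche,
{\it The inf-sup constant for the divergence on corner domains}, Numer.
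Methods Partial Differential Equations {\bf31} (2015), 439--458.

\bibitem{CD} M.~Costabel and M.~Dauge, {\it On the inequalities of
Babu\v ska-Aziz, Friedrichs and Horgan-Payne}, Arch. Ration. Mech. Anal.
{\bf217} (2015), 873--898.

\bibitem{Fa} O.~J. Farrell, {\it On approximation to an analytic
function by polynomials}, Bull. Amer. Math. Soc. {\bf40} (1934),
908--914.

\bibitem{Fr} K.~Friedrichs, {\it On certain inequalities and
characteristic value problems for analytic functions and for functions
of two variables}, Trans. Amer. Math. Soc. {\bf41} (1937), 321--364.

\bibitem{GPP} S.~R. Garcia, E.~Prodan, and M.~Putinar, {\it Mathematical
and physical aspects of complex symmetric operators}, J. Phys. A
{\bf47} (2014), 353001.

\bibitem{G} B.~Gustafsson, {\it Quadrature identities and the Schottky
double}, Acta Appl. Math. {\bf1} (1983), 209--240.

\bibitem{GS} B.~Gustafsson and H.~S. Shapiro, {\it What is a quadrature
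domain?}, Oper. Theory Adv. Appl. {\bf156} (2005), 1--25.

\bibitem{LR} P.~Lin and R.~Rochberg, {\it On the Friedrichs operator},
Proc. Amer. Math. Soc. {\bf123} (1995), 3335--3342.

\bibitem{MPT} A.~V. Megretskii, V.~V. Peller, and S.~R. Treil, {\it The
inverse spectral problem for self-adjoint Hankel operators}, Acta Math.
{\bf174} (1995), 241--309.

\bibitem{O} R.~Ober, {\it A note on a system theoretic approach to a
conjecture by Peller-Khrushchev: the general case}, IMA J. Math. Control
Inform. {\bf7} (1990), 35--45.

\bibitem{P} M.~Putinar, {\it Matrix analysis and the Friedrichs operator
of a quadrature domain}, Linear Algebra Appl. {\bf270} (1998), 215--229.

\bibitem{PS1} M.~Putinar and H.~S. Shapiro, {\it The Friedrichs operator
of a planar domain}, Oper. Theory Adv. Appl. {\bf113} (2000), 303--330.

\bibitem{PS2} M.~Putinar and H.~S. Shapiro, {\it The Friedrichs operator
of a planar domain.~II}, Oper. Theory Adv. Appl. {\bf127} (2001),
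519--551.

\bibitem{S} H.~S. Shapiro, {\it The Schwarz function and its
generalization to higher dimensions}, Wiley, New York, 1992.

\bibitem{SS} H.~S. Shapiro and A.~L. Shields, {\it On the zeros of
functions with finite Dirichlet integral and some related function
spaces}, Math. Z. {\bf80} (1962), 217--229.

\bibitem{Sh} S.~Shimorin, {\it Wold-type decompositions and wandering
subspaces for operators close to isometries}, J. Reine Angew. Math.
{\bf531} (2001), 147--189.

\bibitem{Th} J.~S. Thale, {\it Univalence of continued fractions and
Stieltjes transforms}, Proc. Amer. Math. Soc. {\bf7} (1956), 232--244.

\bibitem{T} S.~R. Treil, {\it An inverse spectral problem for the
modulus of the Hankel operator, and balanced realizations}, Leningrad
Math. J. {\bf2} (1991), 353--375.

\end{thebibliography}

\end{document}
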